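\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}

\title{\MakeUppercase{A short proof of the universality theorem for allowable sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allowable sequence records the order of the slopes spanned by a planar point set. Hoffmann and Merckx showed that every primary semi-algebraic set is stably equivalent to the realization space of an allowable sequence whose induced order type is realizable. They also showed that realizability is complete in the existential theory of the reals (\ER), already for simple sequences. We give short proofs of these results. We store the variables in the \emph{gaps} between consecutive slopes, which removes the need for Shor's normal form and makes the proof of universality self-contained. Simple sequences are obtained by breaking ties, without adding a point.
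\end{abstract}

\section{Introduction}
Much of the geometry of a finite point set in the plane is captured by finitely many signs. The best known example is the \emph{order type}, which tells for every triple of points whether it is counterclockwise, clockwise or collinear. The point sets that fit such a description form its \emph{realization space}. Mn\"ev~\cite{Mnev} proved that realization spaces of order types are universal. Up to \emph{stable equivalence} they include all \emph{primary semi-algebraic sets}, the solution sets of finite systems of polynomial equations and strict inequalities with integer coefficients.

The \emph{allowable sequence} is a finer description. Project the points orthogonally onto a directed line, give the line half a turn, and list the permutations that appear. Two points change places when the rotating line is orthogonal to the line they span, so this list describes the order of all spanned directions. The sequence is \emph{simple} if only one pair changes places at a time.

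Hoffmann and Merckx~\cite{HM} proved that realization spaces of allowable sequences are universal too, even when the order type induced by the sequence is realizable. They concluded that deciding realizability is \ER-complete, and extended this to simple sequences. We give a simpler proof of all these statements.

The obstacle in such a proof is that the order of all slopes has to be written down without knowing a solution of the polynomial system. When the variables are slopes, the system must first be rewritten so that its variables have the same order in every solution. We instead let the variables be the differences between consecutive slopes. The order of the slopes then says only that the variables are positive, which is easy to arrange.

\subsection{Related work and connections}
The class \ER\ consists of the problems that reduce in polynomial time to the solvability of a polynomial system over the reals. See~\cite{Matousek} for an introduction and~\cite{SCM} for a catalogue of complete problems. Allowable sequences were developed by Goodman and Pollack~\cite{GP80,GP93}, who found a non-realizable one on five points. The universality theorem is from~\cite{HM}, and a version of the hardness result appears in Hoffmann's thesis~\cite{Hoffmann}. Later work quotes the theorem~\cite{PP} or uses it for reductions~\cite{BHHSW}, but we know of no other proof. The recent reductions for matroids~\cite{KMM} and partial order types~\cite{DHKMV} do not have to prescribe an order of all slopes.

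The proof in~\cite{HM} adapts Shor's proof~\cite{Shor} of Mn\"ev's theorem. It starts from Shor's normal form, a theorem that supplies totally ordered variables. It places von Staudt gadgets~\cite{Staudt} along two common lines, and realizes the induced order type by a second construction. To reach simple sequences it shows that the configuration is constructible, replaces the degenerate points one at a time by four new points, and tracks the slopes this creates.

We keep three ideas from~\cite{HM}: computing on the line at infinity, using four-point von Staudt gadgets, and inserting the gadgets one by one at very different scales. Giving each arithmetic operation its own part of a line, and copying the operands there, is an idea from Richter-Gebert's proof of Mn\"ev's theorem~\cite{RG}. That proof links separate projective scales by perspectivities, and it also uses the classical quadrilateral set relation, which we need in Lemma~\ref{lem:rho}.

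Three things are simpler here. The normal form is replaced by the plain evaluation of a formula (Lemma~\ref{lem:gaps}). The gadgets share no lines, so a single placement lemma (Lemma~\ref{lem:place}) gives both the stable equivalence and the realization of the order type. Finally, constructibility and the replacement of points give way to a rule for breaking ties. This rule does not change the order type, so our simple sequences have realizable order types as well.

\subsection{Outline of the paper}
Subsection~\ref{sub:basics} contains the definitions. We prove universality in Subsection~\ref{sub:universal} and treat simple sequences in Subsection~\ref{sub:simple}. The only result we quote without proof is the \ER-completeness of solving strict polynomial inequalities, and it is not needed for universality. We do not revisit the applications in~\cite{HM} to convex geometries and visibility graphs.

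\section{Allowable sequences}

\subsection{Basics and notations}\label{sub:basics}
A \emph{generalized allowable sequence} on $\{1,\dots,N\}$ is a sequence of permutations in which each step reverses one or more disjoint substrings, and each pair of elements is reversed in exactly one step. We name the elements so that the first permutation is the identity. The sequence is then determined by the order $\prec$ in which the pairs $ij$, $i<j$, are reversed. This is a weak order: pairs reversed in the same step are \emph{tied}. The sequence is \emph{simple} if there are no ties. The following criterion is standard.

\begin{lemma}\label{lem:triples}
A weak order $\prec$ on the pairs comes from a generalized allowable sequence if for all $i<j<k$ we have $ij\prec ik\prec jk$, or $jk\prec ik\prec ij$, or the three pairs are tied.
\end{lemma}
\begin{proof}
Reverse the pairs in the order $\prec$, tied pairs simultaneously. By assumption no triple ever becomes cyclic, so we have a permutation after every step. If two pairs of a triple are tied, then so are all three. Hence the pairs reversed in one step form disjoint cliques. An element that stands between two members of a clique must change places with one of them, so it belongs to the clique. Thus the cliques are substrings.
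\end{proof}

In the three cases of the lemma the triple is declared counterclockwise, clockwise and collinear, respectively. This is the \emph{induced order type}.

Points $p_1,\dots,p_N$ \emph{realize} the sequence if it arises from them by the rotating projection, for some initial direction and sense of rotation. Equivalently, the vectors $p_j-p_i$, $i<j$, lie in an open half-plane, and their angular order in one of the two senses is $\prec$. This property is affinely invariant. The \emph{realization space} is the set of realizations modulo affine maps. To give it coordinates we move three chosen non-collinear points to $(0,0)$, $(1,0)$, $(0,1)$.

We write $\sigma(p,q)\in(-\infty,\infty]$ for the slope of the line through $p$ and $q$, and $\sigma_{ij}=\sigma(p_i,p_j)$. A list of distinct points is \emph{sorted} if it increases lexicographically, first by $x$ and then by $y$. Sorted points realize the sequence given by the order of their slopes, and its induced order type is their order type. Conversely, every realization has an affine image with strictly increasing $x$-coordinates whose slopes are ordered by $\prec$.

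Like~\cite{HM}, we use the notion of \emph{stable equivalence} from~\cite{RGZ}. It is the equivalence relation generated by two operations. A \emph{rational equivalence} is a homeomorphism that is given, in both directions, by rational functions over $\mathbb{Q}$. A \emph{stable projection} is a surjection $W\to V$, $(v,z)\mapsto v$, whose fibres are defined by finitely many conditions $\phi_i(v)\cdot z>0$ and $\psi_j(v)\cdot z=0$, with $\phi_i$ and $\psi_j$ polynomial over $\mathbb{Q}$. We need only strict inequalities, but we want to allow constant terms.

\begin{observation}\label{obs:stable}
Let $W=\{(v,z): v\in V,\ \phi_i(v)\cdot z+c_i(v)>0 \text{ for all } i\}$, with $\phi_i$ and $c_i$ polynomial over $\mathbb{Q}$. If the fibre over every $v\in V$ is non-empty, then $W$ and $V$ are stably equivalent.
\end{observation}
Indeed, $W\times\R_{>0}$ projects stably onto $W$. The map $(v,z,\theta)\mapsto(v,\theta z,\theta)$ is a rational equivalence from it to a set that projects stably onto $V$.\footnote{It follows that the convention for the realization space does not matter. Recording the spanned directions as extra coordinates, as in~\cite{HM}, is a rational equivalence. One can also fix the initial direction and the sense of rotation and not factor out affine maps. This adds the choice of a translation and of a matrix with positive determinant whose first row is positive on all $p_{i+1}-p_i$. Observation~\ref{obs:stable} applies row by row.}

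\subsection{Universality for generalized allowable sequences}\label{sub:universal}
In statements about running time, polynomials are given as sums of monomials, with binary coefficients and with powers written as products.

\begin{theorem}[Hoffmann and Merckx~\cite{HM}]\label{thm:main}
Given a primary semi-algebraic set $V$, one can construct in polynomial time a generalized allowable sequence $A$ with realization space stably equivalent to $V$. The order type induced by $A$ is realizable, even if $V$ is empty.
\end{theorem}

We translate $V$ into equations between increasing numbers, represent each equation by four points, and place these groups of points in the plane.

\paragraph{The equations.}
A \emph{gap system} has unknowns $0=s_0<1=s_1<s_2<\dots<s_L$ and equations of the two forms
\begin{align}
s_b-s_a&=s_d-s_c && (a<b\le c<d),\tag{T}\label{eq:T}\\
(s_b-s_a)(s_d-s_c)&=(s_c-s_b)(s_e-s_d) && (a<b<c<d<e).\tag{D}\label{eq:D}
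\end{align}
Its \emph{gaps} are $g_t=s_t-s_{t-1}$. The condition on the unknowns says that $g_1=1$ and that all gaps are positive.

\begin{lemma}\label{lem:gaps}
From $V$ one can construct in polynomial time a gap system whose solution set $S$ is stably equivalent to $V$.
\end{lemma}
\begin{proof}
Write each variable $v$ as the difference of two positive variables, $v+z$ and $z$. By Observation~\ref{obs:stable} this gives a stably equivalent set. So we may assume that the variables range over the positive reals, and we use them as the gaps $g_2,\dots,g_n$. In each condition, move the negative terms to the other side and expand the coefficients in binary. The condition becomes $F=G$ or $F>G$, where $F$ and $G$ are formulas built from $g_1=1,g_2,\dots,g_n$ by addition and multiplication. Adding $1+1$ to both sides if necessary, we may assume that each contains an operation.

We now append gaps one at a time. Each new gap $g_t$ is defined by one of four \emph{instructions}, all of which are permitted equations.
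\[
\begin{array}{llll}
\text{copy} & g_t=g_r & \text{\eqref{eq:T} with indices} & r-1,\ r,\ t-1,\ t\\
\text{sum} & g_t=g_{t-2}+g_{t-1} & \text{\eqref{eq:T} with indices} & t-3,\ t-1,\ t-1,\ t\\
\text{difference}\quad & g_t=g_r-g_{t-1} & \text{\eqref{eq:T} with indices} & r-1,\ r,\ t-2,\ t\\
\text{product} & g_t=g_{t-3}\,g_{t-1}/g_{t-2}\quad & \text{\eqref{eq:D} with indices} & t-4,\ \dots,\ t
\end{array}
\]
Here $r<t$ in a copy and $r<t-1$ in a difference. To add two gaps, append a copy of each and then a sum. To multiply them, append copies of the first factor, of $g_1$ and of the second factor, and then a product.

For each condition we evaluate first $F$ and then $G$ in this way, treating every occurrence of a subformula separately. The value of $F$ is now in some gap $g_r$, and the value of $G$ is in the last gap. For $F>G$ we append their difference. For $F=G$ we append nothing, and equate the two gaps by an equation~\eqref{eq:T}, as in a copy.

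Every divisor equals $1$, so the appended gaps are polynomials in $g_2,\dots,g_n$. Apart from the differences, they are automatically positive. The remaining constraints are exactly the conditions defining $V$. Hence, in the coordinates $g_t$, the set $S$ is the graph of a polynomial map on $V$.
\end{proof}

For example, $v\cdot v=1+1$ with $v>0$ gives the gaps $1,v;\ v,1,v,v^2;\ 1,1,2$ and the additional equation $g_6=g_9$. We never need to know how $v$ compares with $1$, $2$ or $v^2$.

\paragraph{The gadgets.}
A \emph{gadget} consists of four elements whose six pairs carry \emph{labels}. An equation~\eqref{eq:T} gets a \emph{trapezoid} and an equation~\eqref{eq:D} gets a \emph{dart}, see Figure~\ref{fig:gadgets}.
\[
\begin{array}{l|cccccc}
\text{pair} & 12&13&14&23&24&34\\\hline
\text{trapezoid} & \infty&b&d&a&c&\infty\\
\text{dart} & a&b&c&\infty&e&d
\end{array}
\]
Two pairs with a common element always have different labels. The \emph{closing pair} is the one with the largest finite label: $14$ in a trapezoid and $24$ in a dart. We put $s_\infty=\infty$.

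\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,lab/.style={fill=white,inner sep=1.2pt,font=\small}]
\coordinate (A) at (0,0); \coordinate (B) at (0,1);
\coordinate (C) at (2.5,1); \coordinate (D) at (2.5,2.75);
\draw (A)--node[lab]{$\infty$}(B); \draw (A)--node[lab]{$b$}(C);
\draw (A)--node[lab,pos=.58]{$d$}(D); \draw (B)--node[lab,pos=.62]{$a$}(C);
\draw (B)--node[lab,pos=.4]{$c$}(D); \draw (C)--node[lab]{$\infty$}(D);
\foreach \p in {A,B,C,D} \fill (\p) circle (1.6pt);
\node[left] at (A) {$p_1$}; \node[left] at (B) {$p_2$};
\node[right] at (C) {$p_3$}; \node[right] at (D) {$p_4$};
\coordinate (E) at (5,0); \coordinate (F) at (7.3,0);
\coordinate (G) at (7.3,1); \coordinate (H) at (9,2.75);
\draw (E)--node[lab]{$a$}(F); \draw (E)--node[lab,pos=.65]{$b$}(G);
\draw (E)--node[lab,pos=.42]{$c$}(H); \draw (F)--node[lab]{$\infty$}(G);
\draw (F)--node[lab,pos=.35]{$e$}(H); \draw (G)--node[lab,pos=.3]{$d$}(H);
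\foreach \p in {E,F,G,H} \fill (\p) circle (1.6pt);
\node[left] at (E) {$p_1$}; \node[right] at (F) {$p_2$};
\node[above] at (G) {$p_3$}; \node[right] at (H) {$p_4$};
\end{tikzpicture}
\caption{\label{fig:gadgets}The trapezoid (left) and the dart (right). A pair with label $t$ has slope $s_t$.}
\end{figure}

\begin{lemma}\label{lem:gadget}
Assign increasing real numbers $s_t$ to the finite labels $t$ of a gadget. Four sorted points in which every pair with label $t$ has slope $s_t$ exist if and only if the equation of the gadget holds. Up to translation and positive scaling they are then equal to the \emph{model}
\[
\begin{array}{lllll}
(0,0), & (0,\,s_b-s_a), & (1,\,s_b), & (1,\,s_c+s_b-s_a) & \text{for a trapezoid,}\\[2pt]
(0,0), & (s_d-s_c)\,(1,s_a), & (s_d-s_c)\,(1,s_b), & (s_d-s_b)\,(1,s_c) & \text{for a dart.}
\end{array}
\]
\end{lemma}
\begin{proof}
Ignore the closing pair at first. The slope of $13$ fixes $p_1$ and $p_3$ up to translation and positive scaling. Then $p_2$, and after it $p_4$, is the intersection of two known lines with different slopes. The model is sorted and has these five slopes, so it is the only candidate. Its closing pair has slope
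\[
s_c+s_b-s_a \qquad\text{or}\qquad s_d+\frac{(s_b-s_a)(s_d-s_c)}{s_c-s_b},
\]
respectively. This equals $s_d$, respectively $s_e$, exactly when the equation holds.
\end{proof}

\paragraph{The placement.}
A \emph{cluster} is a sorted list of points with all slopes in $[0,\infty]$. So both coordinates weakly increase along a cluster. Given a list of clusters, we number all points consecutively and let $\kappa(j)$ be the index of the cluster containing point $j$. A pair $ij$ with $i<j$ is \emph{inner} if $\kappa(i)=\kappa(j)$, and \emph{outer} otherwise. The \emph{outer order} sorts the outer pairs lexicographically by the key
\[
(-\kappa(j),\ -i,\ j).
\]
It depends only on the sizes of the clusters. The clusters form a \emph{staircase} if the whole list of points is sorted, and the slopes of the outer pairs are negative and strictly increasing in the outer order. The next lemma says that any cluster extends a staircase once it is moved to the right, moved far down, and made small.

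\begin{lemma}\label{lem:place}
Let $p_1,\dots,p_h$ be the points of a staircase, and let $\mu$ be the slope of its first outer pair, or $0$ if there is none. Let $Q$ be a cluster with first point $(0,0)$ and last point $q$. For $w\in\R^2$ and $\lambda>0$, appending $w+\lambda Q$ gives a staircase if and only if
\begin{align}
&x(w)>x(p_h)\quad\text{and}\quad \sigma(p_h,w)<\dots<\sigma(p_1,w)<\mu,\label{eq:w}\\
&\sigma(p_i,w+\lambda q)<\sigma(p_{i-1},w)\quad\text{for } i=1,\dots,h,\label{eq:lambda}
\end{align}
where $\sigma(p_0,w)$ stands for $\mu$. Some $w$ satisfies~\eqref{eq:w}, and for every such $w$ some $\lambda>0$ satisfies~\eqref{eq:lambda}.
\end{lemma}
\begin{proof}
The new outer order starts with the pairs from $p_h$ to the new points, continues with those from $p_{h-1}$, and so on down to $p_1$. The old outer pairs come last. Thus the conditions are necessary.

Conversely, they imply that $w$ lies to the right of each $p_i$ and that $w+\lambda q$ lies below it. So the new cluster lies in the open lower right quadrant of $p_i$. There $\sigma(p_i,\cdot)$ is strictly increasing in both coordinates, so the slopes from $p_i$ increase along the new cluster. By~\eqref{eq:lambda}, this run of slopes ends before the next run begins, and the last run ends below $\mu$.

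To satisfy~\eqref{eq:w}, take $w=(x(p_h)+1,-Y)$. As $Y\to\infty$, the slope $\sigma(p_i,w)$ tends to $-\infty$ at the rate $1/(x(w)-x(p_i))$, which grows with $x(p_i)$. Of two points with equal $x$-coordinate, the higher one gives the smaller slope. So~\eqref{eq:w} holds for large $Y$. Finally, \eqref{eq:w} implies~\eqref{eq:lambda} for $\lambda=0$, and hence for small $\lambda>0$.
\end{proof}

In particular, every list of clusters becomes a staircase after translating and scaling each cluster.

\paragraph{The sequence.}
We now define $A$ from the gap system alone. Its elements come in $K$ consecutive groups, which play the role of the clusters. First, for each $t=0,1,\dots,L,\infty$ there is a \emph{marker}, a group of two elements whose pair has label $t$. Its model is $(0,0),(1,s_t)$ for finite $t$, and $(0,0),(0,1)$ for $t=\infty$. After the markers comes one gadget for each equation. The order $\prec$ is the following.
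\begin{quote}
The outer pairs come first, in the outer order. The inner pairs follow in the order of their labels, and pairs with the same label are tied.
\end{quote}

\begin{lemma}\label{lem:ordertype}
The order $\prec$ defines a generalized allowable sequence $A$. Its induced order type is realizable and has no collinear triple. The same holds for every order obtained from $\prec$ by breaking ties.
\end{lemma}
\begin{proof}
For each gadget \emph{separately}, choose increasing non-negative values that satisfy its one equation, by solving for the largest value, and take its model. For each marker take any two-point cluster. Arrange all these clusters as a staircase.

Two pairs with a common element cannot be inner pairs of different groups. Hence they are not tied, and their slopes in this staircase compare as $\prec$ prescribes. So on every triple $\prec$ agrees with the slope order of one fixed sorted point set, and has no ties. Lemma~\ref{lem:triples} applies, and this point set realizes the induced order type. Breaking ties changes nothing within a triple.
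\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The construction takes polynomial time. By Lemmas~\ref{lem:gaps} and~\ref{lem:ordertype}, it remains to show that the realization space of $A$ is stably equivalent to $S$.

In a realization, let $u_0,u_1,u_\infty$ be the difference vectors of the markers $0,1,\infty$. By their angular order, $u_1$ is a positive combination of the independent vectors $u_0$ and $u_\infty$. So a unique affine map sends marker $0$ to $(0,0),(1,0)$, gives $u_1$ slope $1$, and makes $u_\infty$ point vertically upwards. This map depends rationally on the points, so the realization space is rationally equivalent to the set of realizations normalized in this way. Since the label $\infty$ comes last, a normalized realization is sorted and its slopes are ordered by $\prec$.

Let $s_t$ be the slope of marker $t$ in a normalized realization. Then $0=s_0<1=s_1<\dots<s_L$, every pair with label $t$ has slope $s_t$, and the outer slopes are negative. By Lemma~\ref{lem:gadget} we have $s\in S$, and the realization is a staircase
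\begin{equation}\label{eq:stairs}
Q_1(s),\quad w_2+\lambda_2Q_2(s),\quad\dots,\quad w_K+\lambda_KQ_K(s),
\end{equation}
where $Q_k(s)$ is the model of the $k$-th group and all $\lambda_k>0$. Conversely, every staircase of this form with $s\in S$ is a normalized realization of $A$.

Let $W_k$ be the set of tuples $(s,w_2,\lambda_2,\dots,w_k,\lambda_k)$, with $s\in S$ and positive $\lambda_2,\dots,\lambda_k$, for which the first $k$ clusters in~\eqref{eq:stairs} form a staircase. Then $W_1=S$. The points in~\eqref{eq:stairs} are polynomials in the parameters, and the parameters are rational functions of the points. So $W_K$ is rationally equivalent to the realization space.

By Lemma~\ref{lem:place}, we pass from $W_{k-1}$ to $W_k$ by choosing $w_k$ subject to~\eqref{eq:w}, and then $\lambda_k>0$ subject to~\eqref{eq:lambda}. Both choices are always possible. For vectors $u,u'$ pointing to the right, $u$ has the smaller slope if and only if $\det(u,u')>0$. Moreover, $\det(w-p,w-p')$ is affine in $w$. Hence~\eqref{eq:w} consists of strict affine inequalities in $w_k$, and~\eqref{eq:lambda} consists of strict affine inequalities in $\lambda_k$. In both cases the coefficients are polynomials in the earlier parameters. Applying Observation~\ref{obs:stable} twice shows that $W_k$ is stably equivalent to $W_{k-1}$.
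\end{proof}

For the algorithmic consequences we use the following standard source of hardness.

\begin{theorem}[\cite{SS}, see also {\cite[Section~3]{Matousek}}]\label{thm:strict}
It is \ER-complete to decide whether a finite system of strict polynomial inequalities with integer coefficients has a real solution.
\end{theorem}

Realizability lies in \ER, because we may require increasing $x$-coordinates, and then each comparison of two slopes is a quadratic condition. Stable equivalence preserves emptiness, so Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Deciding whether a generalized allowable sequence is realizable is \ER-complete, even if its induced order type is realizable.
\end{corollary}

\subsection{Simple allowable sequences}\label{sub:simple}

\begin{theorem}\label{thm:simple}
Deciding whether a simple allowable sequence is realizable is \ER-complete, even if its induced order type is realizable.
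\end{theorem}

Let $V$ be defined by strict inequalities only, and construct $S$ and $A$ as above. We break the ties of $A$ so that each gadget enforces an inequality in place of its equation. First we choose the directions of these inequalities.

The gap system now consists of exactly one instruction $g_t=f_t(g)$ for each $t>n$, where $f_t$ depends on earlier gaps. Differences are never used as operands, and every other appended gap is an operand of exactly one later instruction. Call every difference \emph{low}. Going backwards, call each appended operand \emph{low} or \emph{high} like the gap it is used to define, except that subtrahends and divisors get the opposite mark.

\begin{lemma}\label{lem:relax}
Suppose that positive numbers $g_1=1,g_2,\dots,g_L$ satisfy $g_t<f_t(g)$ for every low gap and $g_t>f_t(g)$ for every high gap. Then $S$ is non-empty.
\end{lemma}
\begin{proof}
Keep $g^*_t=g_t$ for $t\le n$, and compute $g^*_t=f_t(g^*)$ for $t>n$. All these values are positive, except possibly the differences. On positive operands, $f_t$ decreases in a subtrahend or divisor and increases in every other operand. By induction, $g_t<f_t(g)\le f_t(g^*)=g^*_t$ for low gaps, and the reverse inequalities hold for high gaps. The differences are low, so they are positive too.
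\end{proof}

To see which inequality a gadget enforces, we use the classical relation between the six slopes of four points. For $\sigma=(\sigma_{12},\sigma_{13},\sigma_{14},\sigma_{23},\sigma_{24},\sigma_{34})$ put
\[
\rho(\sigma)=\frac{\sigma_{14}-\sigma_{12}}{\sigma_{24}-\sigma_{12}}\cdot
\frac{\sigma_{24}-\sigma_{23}}{\sigma_{34}-\sigma_{23}}\cdot
\frac{\sigma_{34}-\sigma_{13}}{\sigma_{14}-\sigma_{13}}.
\]
Each argument occurs once in the numerator and once in the denominator. So, like a cross-ratio, $\rho$ does not change when one M\"obius transformation is applied to all arguments. As usual, the two factors containing an infinite argument are cancelled. For a given gadget, let $\Omega\subset\R^6$ be the convex set of all $\sigma$ in which any two pairs with a common element are strictly ordered like their labels.

\begin{lemma}\label{lem:rho}
The function $\rho$ has the following properties.
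\begin{enumerate}
\item[(a)] It equals $1$ at the slopes of four points with distinct $x$-coordinates and no three on a line.
\item[(b)] Let $s_0<\dots<s_L$ have gaps $g$. In the gadget of the instruction $g_t=f_t(g)$, give every pair with label $\ell$ the value $s_\ell$. Then $\rho-1$ has the sign of $f_t(g)-g_t$.
\item[(c)] Each partial derivative of $\rho$ has a constant non-zero sign on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The height of $p_4$ above the line $p_ip_j$ equals both $(\sigma_{i4}-\sigma_{ij})(x_4-x_i)$ and $(\sigma_{j4}-\sigma_{ij})(x_4-x_j)$. So the three fractions are $(x_4-x_j)/(x_4-x_i)$ for $(i,j)=(1,2),(2,3),(3,1)$, and their product is $1$.

(b) For a trapezoid and a dart, respectively, we get
\[
\rho=\frac{s_c-s_a}{s_d-s_b}=1+\frac{f_t(g)-g_t}{s_d-s_b},
\qquad
\rho=\frac{(s_c-s_a)(s_d-s_b)}{(s_e-s_a)(s_c-s_b)}=1+\frac{f_t(g)-g_t}{s_e-s_a}.
\]

(c) The six differences in $\rho$ are those of neighbours in the cycle $14,12,24,23,34,13$. Pairs at distance one or two in this cycle have a common element, so their values differ on $\Omega$. Let $\sigma'$ and $\sigma''$ be the partners of $\sigma_{ij}$ in the numerator and in the denominator. Then
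\[
\frac{\partial\rho}{\partial\sigma_{ij}}=\rho\cdot\Bigl(\frac1{\sigma_{ij}-\sigma'}-\frac1{\sigma_{ij}-\sigma''}\Bigr)
\]
is defined and non-zero on the connected set $\Omega$.
\end{proof}

We call the sign in (c) the \emph{sign} of the pair $ij$. For the pairs $12,13,14,23,24,34$, the signs are $(+,+,-,-,+,+)$ in a trapezoid and $(-,+,-,+,-,+)$ in a dart. Each class of tied inner pairs in $A$ contains one marker, and we break the ties by the following rule.
\begin{quote}
In the gadget of a low gap, each positive pair comes before the marker with its label, and each negative pair comes after it. In the gadget of a high gap, the roles are exchanged. All remaining ties are broken arbitrarily.
\end{quote}
By Lemma~\ref{lem:ordertype}, the result is a simple allowable sequence $A'$ with a realizable order type.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The sequence $A'$ is computed in polynomial time. By Theorem~\ref{thm:strict} and Lemma~\ref{lem:gaps}, it suffices to show that $A'$ is realizable if and only if $S$ is non-empty.

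Take a realization of $A'$ with strictly increasing $x$-coordinates and slopes in the prescribed order. Let $m_0<\dots<m_L<m_\infty$ be the slopes of the markers. Consider the gadget of a low gap. Let $\sigma$ be its vector of slopes, and let $\bar\sigma$ arise by replacing each slope with that of the marker with the same label. Both vectors lie in $\Omega$. By the rule, on the segment from $\sigma$ to $\bar\sigma$ every coordinate moves in the direction in which $\rho$ increases. Hence $\rho(\bar\sigma)>\rho(\sigma)=1$. For a high gap we get $\rho(\bar\sigma)<1$ in the same way. The M\"obius transformation that sends $m_0,m_1,m_\infty$ to $0,1,\infty$ turns $m_0,\dots,m_L$ into numbers $0=s_0<1=s_1<\dots<s_L$. By Lemma~\ref{lem:rho}(b) their gaps satisfy the hypothesis of Lemma~\ref{lem:relax}. So $S$ is non-empty.

Conversely, let $s\in S$. Apply the map $(x,y)\mapsto(2x+y,\,x+2y)$ to all models $Q_k(s)$. This preserves the order of the slopes, and both coordinates now increase strictly along each cluster. Let $m_\ell$ be the common slope of the pairs with label $\ell$. For an inner pair $ij$, let $\delta_{ij}$ be its position in the order of $A'$ minus the position of the marker with the same label. For small $\eta$ we perturb the clusters and the numbers $m_\ell$ so that
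\begin{equation}\label{eq:perturb}
\sigma_{ij}=m_\ell+\eta\,\delta_{ij}\qquad\text{for every inner pair $ij$ with label $\ell$.}
\end{equation}
Keep $m_0,\dots,m_n$ and $m_\infty$, and treat $t=n+1,\dots,L$ in turn. In the gadget that defines $g_t$, the closing pair has label $t$. The other five labels are smaller or infinite, so their values $m_\ell$ are already settled. Redraw the gadget with these five slopes as in~\eqref{eq:perturb}, keeping $p_1$ and $x(p_3)$ and intersecting lines as in Lemma~\ref{lem:gadget}. Then redefine $m_t$ so that~\eqref{eq:perturb} holds for the closing pair. At the end, give each marker $\ell$ the slope $m_\ell$.

This procedure changes nothing for $\eta=0$, and it is continuous in $\eta$ near $0$. So for small $\eta>0$ all groups are still clusters, and pairs with different labels keep their order. Pairs with equal labels are ordered as in $A'$ by~\eqref{eq:perturb}. Arranging the clusters as a staircase by Lemma~\ref{lem:place} gives a realization of $A'$.
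\end{proof}

\end{document}
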